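\documentclass[a4paper,11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[scale=0.75,hcentering]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title{The Comon Rank Gap of Third-Order Symmetric Tensors Is Unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}
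\subjclass[2020]{15A69, 14N07, 15A03}
\keywords{symmetric tensor, CP rank, symmetric rank, Comon rank gap,
direct sum, splitting theorem}

\begin{document}
\begin{abstract}
Lovitz found a rational symmetric tensor of order three and dimension
$27$ with CP rank $55$ and symmetric rank $56$. Li proved that both ranks
are additive for two and three copies of it. We give a short proof that
works for any number of copies: the direct sum of $k$ copies has CP rank
$55k$ and symmetric rank $56k$ over the rational, real and complex fields.
In particular, the Comon rank gap is unbounded in order three.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a symmetric tensor of order three over $\FF\in\{\QQ,\RR,\CC\}$.
Its CP rank $r_\FF(T)$ is the least number of terms $a\otimes b\otimes c$
with sum $T$, and its symmetric rank $s_\FF(T)$ is the least number of
terms $\lambda h^{\otimes3}$ with sum $T$. The difference
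\[
\Delta_\FF(T)=s_\FF(T)-r_\FF(T)\ge0
\]
is the \emph{Comon rank gap}. Comon's conjecture \cite{CGLM} predicted that
the gap always vanishes. This is true when the rank is at most the order
\cite{ZHQ}, when it exceeds the flattening rank by at most one
\cite{Friedland}, and for complex cubic surfaces \cite{Seigal}.

Counterexamples come from Shitov's symmetric adjoins \cite{Shitov}. The
first proposed example was flawed \cite{Draisma}, and Shitov later reported
others in large dimension \cite{ShitovII}. Lovitz
\cite[Theorem~1.1]{Lovitz} then obtained a tensor
$T_0\in\Sym^3(\QQ^{27})$ with
\begin{equation}\label{eq:Lovitz}
r_\FF(T_0)=55,\qquad s_\FF(T_0)=56,\qquad \FF\in\{\QQ,\RR,\CC\}.
\end{equation}
Shitov \cite[Section~6]{Shitov} had asked whether the gap can exceed one and
had suggested direct sums. Li \cite[Theorem~1.1]{Li} carried this out,
showing that two and three copies of $T_0$ have gaps two and three over
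$\RR$ and $\CC$, and asked whether the gap is unbounded in order three
\cite[Section~7]{Li}. The additivity criteria of \cite{LiStrassen} require
small dimension or a rank close to the dimension, so they do not cover
$T_0$. Repeated direct sums of a real tensor of order four are treated in
\cite[Section~9.3]{LiHankel}.

The following theorem contains Li's theorem as the cases $k=2,3$ and
answers his question.

\begin{theorem}[Cubic tensors with any prescribed gap]\label{thm:main}
For every $k\ge1$ and $\FF\in\{\QQ,\RR,\CC\}$,
\[
r_\FF(T_0^{\oplus k})=55k,\qquad
s_\FF(T_0^{\oplus k})=56k,\qquad
\Delta_\FF(T_0^{\oplus k})=k.
\]
Moreover, $T_0^{\oplus k}$ is a concise rational tensor in dimension $27k$.
\end{theorem}

The proof in \cite{Li} substitutes separately in the three modes. This
destroys symmetry and leaves a residual tensor with up to five terms, which
is then classified by multilinear rank and support pattern. We keep the
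symmetry and classify nothing. Section~\ref{sec:single} collects facts about
a single adjoin, and Section~\ref{sec:sums} treats the CP rank. In
Section~\ref{sec:components}, the splitting theorem of Lovitz and Petrov
turns a short symmetric decomposition into a small system of subspaces. In
Section~\ref{sec:count}, a dimension count shows that each copy contributes
at least two to the size of such a system. No result of \cite{Li} is used.
From \cite{Lovitz} we need only the shape of $T_0$ and its ranks
\eqref{eq:Lovitz}.

\section{The single-copy construction and local reductions}\label{sec:single}

\subsection{Notation and two elementary lemmas}

All spaces are finite-dimensional, and the field is $\CC$ unless another is
named. In a direct sum, the dual of a summand is identified with the
functionals vanishing on the other summands. Juxtaposition denotes the
symmetrized tensor product. For $L\subseteq\Sym^2(U)$, we write $UL$ for the
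span of the products $uM$ with $u\in U$ and $M\in L$. Elements of
$\Sym^2(U)$ are called \emph{quadrics}. A \emph{cube} is a tensor $h^3$,
where $h=0$ is allowed.

Contraction is written as evaluation. Thus, for $R\in\Sym^3(U)$,
$\xi\in U^*$ and $q\in\Sym^2(U^*)$, we have $R(\xi)\in\Sym^2(U)$ and
$R(q)\in U$, with
\begin{equation}\label{eq:contraction}
q(R(\xi))=\xi(R(q)),\qquad (3uM)(\xi)=\xi(u)M+2u\,M(\xi).
\end{equation}
The tensor $R$ is \emph{concise} if $R(\xi)=0$ implies $\xi=0$.

The \emph{support} $\supp M$ of a quadric is its column space. The support
of a space $L$ of quadrics is the sum of the supports of its elements;
it is the smallest subspace $G$ with $L\subseteq\Sym^2(G)$. If the supports
of $M$ and $M'$ intersect trivially, then
$\supp(M-M')=\supp M\oplus\supp M'$.

\begin{lemma}[Reduction modulo quadrics]\label{lem:reduction}
Let $G\subseteq U$ and $L\subseteq\Sym^2(G)$ be subspaces, and let
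$R\in\Sym^3(U)$.
\begin{enumerate}
\item If $R(\xi)\in L$ for every $\xi\in U^*$ vanishing on $G$, then
$R\in\Sym^3(G)+UL$.
\item If $R\in\Sym^3(G)$ and $G=\supp L$ has dimension one or two, then
$R\in\Sym^3(G')+GL$ for some $G'\subset G$ with $\dim G'=\dim G-1$.
In particular, $R$ is congruent to a cube modulo $GL$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take a basis $(g_t)$ of a complement of $G$, with dual functionals
$\xi_t$ vanishing on $G$. By \eqref{eq:contraction}, each $\xi_t$ contracts
$R-3\sum_tg_tR(\xi_t)$ to zero, so this tensor lies in $\Sym^3(G)$.

(ii) If $\dim G=1$, then $GL=\Sym^3(G)$. If $\dim G=2$, then $L$ contains a
quadric of rank two, which equals $uv$ for some basis $u,v$ of $G$. As in
\cite[Lemma~3.6]{Lovitz}, we reduce modulo $u^2v$ and $uv^2$ and obtain
$R\equiv\lambda^3u^3+\mu^3v^3\equiv(\lambda u+\mu v)^3$.
\end{proof}

A finite family of nonzero vectors is \emph{connected} if it has no
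partition into two nonempty subfamilies whose spans intersect trivially.
By repeated splitting, any finite family of nonzero vectors is partitioned
into connected \emph{components} whose spans form a direct sum.

The next lemma is the two-factor case of the splitting theorem of Lovitz and
Petrov \cite[Theorem~4]{LP}. It is also a form of Kneser's theorem for codes
\cite[Theorem~3.3]{MZ}. We include a short version of the ear argument
of \cite{LP}.

\begin{lemma}[Splitting theorem]\label{lem:splitting}
If $(a_i\otimes b_i)_{i\in I}$ is a nonempty connected family, then
\[
\dim\Span\{a_i\otimes b_i\}\ge\dim\Span\{a_i\}+\dim\Span\{b_i\}-1.
\]
\end{lemma}
\begin{proof}
Put $x_i=a_i\otimes b_i$. For $J\subseteq I$, let $X_J,A_J,B_J$ be the spans
of the $x_i,a_i,b_i$ with $i\in J$. Singletons satisfy
$\dim X_J\ge\dim A_J+\dim B_J-1$. Let $J$ be a maximal nonempty set
satisfying this inequality, and suppose that $J\ne I$.

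By connectedness there is a minimal $C\subseteq I\setminus J$ with
$X_C\cap X_J\ne0$. By minimality, the $x_i$ with $i\in C$ are independent,
and the intersection is a line spanned by some
$x=\sum_{i\in C}\lambda_ix_i$ with all $\lambda_i\ne0$. Hence
$\dim X_{J\cup C}=\dim X_J+|C|-1$.

Put $\alpha=\dim(A_{J\cup C}/A_J)$ and $\beta=\dim(B_{J\cup C}/B_J)$.
Reducing the first factor modulo $A_J$ gives
$\sum_{i\in C}\lambda_i\bar a_i\otimes b_i=0$, so
$\alpha+\dim B_C\le|C|$ by Sylvester's rank inequality. The row space of
$x\ne0$ lies in $B_C\cap B_J$, so $\dim B_C\ge\beta+1$. Thus
$\alpha+\beta\le|C|-1$, and $J\cup C$ contradicts the maximality of $J$.
\end{proof}

\subsection{Symmetric adjoins and the rational example}

Let $F\in\Sym^3(V)$, let $K\subseteq\Sym^2(V)$ have basis $M_1,\dots,M_m$,
and let $Z$ be a new space with basis $e_1,\dots,e_m$. Following
\cite{Shitov}, the \emph{adjoin} of the pair $(F,K)$ is
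\begin{equation}\label{eq:adjoin}
T=F+3\sum_{\nu=1}^me_\nu M_\nu\in\Sym^3(V\oplus Z).
\end{equation}
We say that $(F,K)$ \emph{avoids cubes} if the affine space $F+VK$ contains
no cube. In particular, this requires $F\notin VK$.

We recall the data of \cite[Section~4]{Lovitz}. Let $d_1,d_2,d_3$ be the
standard basis of $\CC^3$, and put $\alpha=(1,1,-2)$. The nine vectors
$w_{pq}=(d_p,-2d_q)$ span a hyperplane of $\CC^3\oplus\CC^3$ containing
$a=(\alpha,-\alpha)$ and $c=(\alpha,\alpha)$. Gluing two copies of this
hyperplane along $\CC c$ gives a space $V_0$ of dimension nine, with a
natural rational structure. Let $a_i$ and $w_{i,p,q}$, for $i=1,2$, be the
copies of $a$ and $w_{pq}$. Then $T_0$ is the adjoin of
\[
F_0=a_1^3+a_2^3+c^3,\qquad K_0=\Span\{M_{i,p,q}\},\qquad
M_{i,p,q}=\alpha_p\alpha_qw_{i,p,q}^2.
\]

\begin{proposition}[Facts about one copy, from \cite{Lovitz}]\label{prop:single}
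The eighteen quadrics $M_{i,p,q}$ are independent, and \eqref{eq:Lovitz}
holds. Moreover, $\supp K_0=V_0$, and $(F_0,K_0)$ avoids cubes.
\end{proposition}
\begin{proof}
The first sentence is \cite[Lemma~4.1 and Theorem~1.1]{Lovitz}. The
$w_{i,p,q}$ span $V_0$ by construction. Cube avoidance is
\cite[Theorem~4.2]{Lovitz}, and it also follows from \eqref{eq:Lovitz}.
Indeed, if $F_0=h^3+3\sum_\nu b_\nu M_\nu$, then
$T_0=h^3+3\sum_\nu(e_\nu+b_\nu)M_\nu$. The identity
$6uw^2=(u+w)^3+(u-w)^3-2u^3$ would then give $s_\CC(T_0)\le55$.
\end{proof}

\subsection{A consequence of cube avoidance}

For $R\in\Sym^3(V)$ and a subspace $L\subseteq\Sym^2(V)$, put
\[
D(R,L)=\{R(q):q\in\Sym^2(V^*),\ q(L)=0\},\qquad
G(R,L)=D(R,L)+\supp L.
\]

\begin{lemma}[Local dimension bounds]\label{lem:local}
Suppose that $(F,K)$ avoids cubes. Let $R\in F+VK$, and let $L$ be a
subspace of $K$.
\begin{enumerate}
\item If $G(R,L)\subseteq\supp L'$ for a subspace $L'\subseteq K$, then
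$\dim\supp L'\ge3$.
\item $D(R,L)\ne0$. If $\dim D(R,L)=1$, then $\dim G(R,L)\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $D=D(R,L)$ and $G=G(R,L)$. If $\xi$ vanishes on $D$, then
$q(R(\xi))=\xi(R(q))=0$ whenever $q(L)=0$. Hence
\begin{equation}\label{eq:slice}
R(\xi)\in L\qquad\text{for every $\xi$ vanishing on $D$}.
\end{equation}
By Lemma~\ref{lem:reduction}(i), there is $R'\in\Sym^3(G)$ with
$R-R'\in VL$. Since $R'\in F+VK$, it is not congruent to a cube modulo $VK$.
Therefore $\dim G\ge2$, and Lemma~\ref{lem:reduction}(ii) gives (i).

For dual bases $(g_t)$ and $(\xi_t)$ we have $R=\sum_tg_tR(\xi_t)$. If
$D=0$, then \eqref{eq:slice} gives $R\in VK$, which is excluded.

Suppose that $D=\CC u$ and $\dim G=2$. By (i), $\supp L\ne G$. Thus
$L=\CC w^2$, where $u,w$ is a basis of $G$. Choose $\xi,\xi'\in V^*$ with
$\xi(u)=\xi'(w)=0$ and $\xi(w)=\xi'(u)=1$. By \eqref{eq:slice},
$R(\xi,\xi',\xi')=0$. Every element of $Vw^2$ also vanishes at
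$(\xi,\xi',\xi')$, so $R'$ does. Hence $R'$ has no $u^2w$ term. It is then
congruent to a multiple of $u^3$ modulo $Gw^2$, a contradiction.
\end{proof}

\section{Direct sums and their CP rank}\label{sec:sums}

\subsection{Block notation and the general bound}

From now on, let $T_1,\dots,T_k$ be the adjoins of pairs $(F_j,K_j)$ on
spaces $V_j$, each of which avoids cubes. Their direct sum $T$ is the adjoin
\eqref{eq:adjoin} of
\[
F=\sum_jF_j,\qquad K=\bigoplus_jK_j\qquad\text{on}\qquad V=\bigoplus_jV_j.
\]
Here $m=\dim K$, and each $M_\nu$ lies in one of the $K_j$. We call the $V_j$
\emph{blocks}. Let $p_j$ be the projection onto $V_j$; it acts on tensors in
all modes. A subspace of $V$ is \emph{split} if it is the sum of its
intersections with the blocks. Intersections and sums of split subspaces are
split. Every $M\in K$ is block diagonal, so
\begin{equation}\label{eq:split}
\supp M=\bigoplus_j\supp(p_jM)\ \text{ is split},\qquad p_jM\in K_j.
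\end{equation}

\begin{theorem}[Lower bounds for direct sums of adjoins]\label{thm:general}
In this setting,
\[
r_\CC(T)\ge3m+k,\qquad s_\CC(T)\ge3m+2k.
\]
\end{theorem}

For $k=1$, these are the lower bounds of \cite[Theorem~3.2]{Lovitz}, and the
argument below reproves them.

\subsection{The CP rank}

The first bound is an application of the substitution method \cite{HK}, in
the form used in \cite[Lemma~5]{Shitov} and \cite[Lemma~3.4]{Lovitz}. For
copies of $T_0$, it was already proved for all $k$ in
\cite[Proposition~3.1]{Li}.

\begin{proof}[Proof of the first bound in Theorem~\ref{thm:general}]
Let $T=\sum_{i=1}^na_i\otimes b_i\otimes c_i$. The component of $T$ in
$Z\otimes V\otimes V$ is $\sum_\nu e_\nu\otimes M_\nu$. As the $M_\nu$ are
independent, some $m$ of the $a_i$ span a complement of $V$. Apply, in the
first mode, the projection onto $V$ along this complement. This removes $m$
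terms, replaces $\sum_\nu e_\nu\otimes M_\nu$ by an element of $V\otimes K$,
and fixes the other summands of \eqref{eq:adjoin}. Repeat the step in the
second and third modes. The result is a tensor $P\in V^{\otimes3}$ of CP rank
at most $n-3m$ such that $P-F$ is a sum of mode permutations of elements of
$V\otimes K$.

Contract the last two modes of $P$ with any $q\in V_j^*\otimes V_j^*$
annihilating $K_j$. Since $K$ is block diagonal, the result lies in $V_j$.
If all these contractions were zero, then $p_jP\in V_j\otimes K_j$, and
symmetrizing would give $F_j\in V_jK_j$. Hence the image of the first
flattening of $P$ contains a nonzero vector of each block, and $n-3m\ge k$.
\end{proof}

\section{The components of a symmetric decomposition}\label{sec:components}

\subsection{Pieces and their cost}

A \emph{piece} is a pair of subspaces $(U_a,K_a)$ with $0\ne U_a\subseteq V$
and $K_a\subseteq\Sym^2(U_a)$. It is \emph{full} if $\supp K_a=U_a$. Its
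\emph{cost} is
\[
c_a=\begin{cases}
\dim U_a-1&\text{if the piece is full},\\
\dim U_a&\text{otherwise}.
\end{cases}
\]
The next statement holds for every adjoin and does not use the blocks.

\begin{proposition}[Decomposition into pieces]\label{prop:pieces}
There is a finite family of pieces such that, with $K'=\sum_aK_a$,
\[
K\subseteq K',\qquad
F\in VK'+\sum_a\Sym^3(U_a),\qquad
s_\CC(T)\ge3\dim K'+\sum_ac_a.
\]
\end{proposition}
\begin{proof}
Let $T=\sum_ih_i^3$ be a shortest symmetric decomposition, and let $z_i$ be
the $Z$-component of $h_i$. For $\eta\in Z^*$ we have
$T(\eta)=\sum_\nu\eta(e_\nu)M_\nu\in\Sym^2(V)$. Projecting the first factor
onto $Z$ gives
\begin{equation}\label{eq:relation}
\sum_i\eta(h_i)\,z_i\otimes h_i=0\qquad(\eta\in Z^*).
\end{equation}
Each index with $z_i=0$ gives the piece $(\CC h_i,0)$, of cost one. Partition
the other indices into the components $I_a$ of the family $(z_i\otimes h_i)$,
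and put
\[
\widetilde T_a=\sum_{i\in I_a}h_i^3,\qquad
W_a=\Span\{h_i:i\in I_a\},\qquad
U_a=W_a\cap V,\qquad
K_a=\{\widetilde T_a(\eta):\eta\in Z^*\}.
\]

The spans of the components form a direct sum, so \eqref{eq:relation} holds
on each $I_a$ separately. Thus the support of $\widetilde T_a(\eta)$ lies in
$V$ as well as in $W_a$, and $K_a\subseteq\Sym^2(U_a)$. Every functional on
$W_a$ vanishing on $U_a$ is the restriction of some $\eta\in Z^*$.
Lemma~\ref{lem:reduction}(i) therefore gives
\[
\widetilde T_a\in\Sym^3(U_a)+W_aK_a.
\]
By minimality $\widetilde T_a\ne0$, so $U_a\ne0$ and $(U_a,K_a)$ is a piece.
Projecting the decomposition onto $V$ along $Z$ proves the assertion about
$F$. The identity $T(\eta)=\sum_a\widetilde T_a(\eta)$ gives $K\subseteq K'$.

It remains to count the terms of a component. Put $x=\dim U_a$ and
$x_0=\dim\supp K_a$, and let $y=\dim\Span\{z_i:i\in I_a\}$. Then
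$\dim W_a=x+y$ and $\dim K_a\le y$. Consider the linear map
\[
\CC^{I_a}\longrightarrow Z\otimes W_a,\qquad
\lambda\longmapsto\sum_{i\in I_a}\lambda_i\,z_i\otimes h_i.
\]
By Lemma~\ref{lem:splitting}, its rank is at least $y+(x+y)-1$. If
$\xi\in W_a^*$ vanishes on $\supp K_a$, then $(\xi(h_i))_{i\in I_a}$ lies in
the kernel: contracting its image with $\eta\in Z^*$ gives
$\widetilde T_a(\eta)(\xi)=0$. Since the $h_i$ span $W_a$, the kernel has
dimension at least $x+y-x_0$. Adding the two bounds,
\[
|I_a|\ge3y+(x-1)+(x-x_0)\ge3\dim K_a+c_a.
\]
Sum over all pieces and use $\sum_a\dim K_a\ge\dim K'$.
\end{proof}

\subsection{Passing to split subspaces}

We now replace $K'$ by $K$ and merge the pieces into one subspace $H$, except
for some large ones that respect the blocks.

\begin{definition}[Admissible systems]\label{def:admissible}
A subspace $H\subseteq V$ and a finite, possibly empty, family of subspaces
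$(U_a)_{a\in B}$ of $V$ form an \emph{admissible system} if
\begin{enumerate}
\item $F\in VK+\Sym^3(H)+\sum_{a\in B}\Sym^3(U_a)$;
\item every $U_a$ is split and has dimension at least three;
\item whenever $\dim(H\cap V_j)\le1$, every $p_jU_a$ is the support of a
subspace of $K_j$.
\end{enumerate}
The \emph{weight} of the system is
$\omega=\dim H+\sum_{a\in B}(\dim U_a-1)$.
\end{definition}

\begin{proposition}[A system of small weight]\label{prop:system}
There is an admissible system with $\omega\le s_\CC(T)-3m$.
\end{proposition}
\begin{proof}
Take the pieces of Proposition~\ref{prop:pieces}, and put
$\delta=\dim(K'/K)$. Then
\begin{equation}\label{eq:budget}
3\delta+\sum_ac_a\le s_\CC(T)-3m.
\end{equation}

\emph{Step 1: returning to $K$.}
Let $B_0$ index the full pieces with $\dim U_a\ge3$. For $a\notin B_0$, the
summand of $F$ in $\Sym^3(U_a)$ is congruent modulo $VK'$ to an element of
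$\Sym^3(U_a')$, where $U_a'\subseteq U_a$ has dimension $c_a$. Indeed, take
$U_a'=U_a$ if the piece is not full, and use Lemma~\ref{lem:reduction}(ii)
if it is.

Choose quadrics $N_t\in K_{a(t)}$, for $1\le t\le\delta$, whose classes form
a basis of $K'/K$. Then, for suitable $v_t\in V$,
\[
F\in VK+\sum_tv_tN_t+\sum_{a\notin B_0}\Sym^3(U_a')
+\sum_{a\in B_0}\Sym^3(U_a).
\]
Put $B=B_0\setminus\{a(1),\dots,a(\delta)\}$ and
\[
H=H'=\Span\{v_1,\dots,v_\delta\}+\sum_tU_{a(t)}+\sum_{a\notin B_0}U_a'.
\]
Condition (i) holds, and $K'\subseteq K+\Sym^2(H')$. Since
$\dim U_{a(t)}\le c_{a(t)}+1$, we have $\omega\le2\delta+\sum_ac_a$.

\emph{Step 2: a second copy of $K'/K$.}
Keep $H'$ fixed and start with $H''=0$. Perform the following moves for as
long as some $a\in B$ allows one of them.
\begin{itemize}
\item If $U_a\cap H\ne0$, add $U_a$ to $H$ and delete $a$ from $B$.
\item If $U_a\cap H=0$ and $K_a\not\subseteq K+\Sym^2(H'')$, add $U_a$ to
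both $H$ and $H''$, and delete $a$ from $B$.
\end{itemize}
Both moves preserve (i), the inclusion $H'+H''\subseteq H$, and the equality
$H'\cap H''=0$. The first move does not increase $\omega$. The second
increases $\omega$ by one, and it strictly enlarges the space
$K'\cap(K+\Sym^2(H''))$, which lies between $K$ and $K'$. It therefore occurs
at most $\delta$ times. By \eqref{eq:budget}, the final system has
$\omega\le s_\CC(T)-3m$.

\emph{Step 3: conditions (ii) and (iii).}
Let $a$ be a remaining index, and let $Q\in K_a$. Since no move is possible,
$U_a\cap H=0$, and there are $Q'\in\Sym^2(H')$ and $Q''\in\Sym^2(H'')$
congruent to $Q$ modulo $K$. The supports $S,S',S''$ of $Q,Q',Q''$ form a
direct sum. Hence $S+S'$, $S+S''$ and $S'+S''$ are the supports of
$Q-Q'$, $Q-Q''$ and $Q'-Q''$. These quadrics lie in $K$, so the three sums
are split by \eqref{eq:split}. Their pairwise intersections $S,S',S''$ are
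then split too. The piece is full, so $U_a$ is the sum of the spaces $S$ as
$Q$ varies. This proves (ii).

Suppose that $\dim(H\cap V_j)\le1$. The spaces $p_jS'$ and $p_jS''$ lie in
$H\cap V_j$ and intersect trivially, so one of them is zero, say $p_jS'$.
By \eqref{eq:split},
\[
p_jS=p_j(S+S')=\supp p_j(Q-Q'),\qquad p_j(Q-Q')\in K_j.
\]
Summing over $Q$ proves (iii).
\end{proof}

\section{The block count and completion of the proof}\label{sec:count}

\subsection{Each block contributes two}

The count rests on one observation. A space spanned by vectors that each
involve at most two blocks has dimension at least half the sum of the
dimensions of its block projections.

\begin{proposition}[Lower bound for the weight]\label{prop:count}
Every admissible system has $\omega\ge2k$.
\end{proposition}
\begin{proof}
By condition (i), there is a tensor
\[
P=F+3\sum_\nu b_\nu M_\nu=P_H+\sum_{a\in B}P_a,\qquad
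b_\nu\in V,\quad P_H\in\Sym^3(H),\quad P_a\in\Sym^3(U_a).
\]
Put $R_j=p_jP\in F_j+V_jK_j$ and
\[
L_j=\Span\{p_j(P(\xi')):\xi'\in V_l^*,\ l\ne j\}.
\]
The first expression for $P$ and \eqref{eq:contraction} show that
$L_j\subseteq K_j$, and that $P$ vanishes on any three functionals from three
distinct blocks. We obtain two families of vectors.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $q\in\Sym^2(V_j^*)$ annihilates $L_j$, then
$\xi'(P(q))=q(P(\xi'))=0$ for $\xi'\in V_l^*$ and $l\ne j$. So
$P(q)=R_j(q)\in V_j$. These vectors form $D(R_j,L_j)$.
\item If $\xi\in V_j^*$, $\xi'\in V_l^*$ and $l\ne j$, then
$P(\xi\xi')\in V_j\oplus V_l$. Its component in $V_j$ is the contraction of
$p_j(P(\xi'))$ with $\xi$. For fixed $j$, these components span $\supp L_j$.
\end{enumerate}
Let $G$ be the span of the vectors in (a) and (b), over all $j$ and $l$. Then
$p_jG=G(R_j,L_j)$. The second expression for $P$ gives
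$G\subseteq H+\sum_aU_a$.

\emph{Distributing the weight.}
Put
\[
H_j=H\cap V_j,\qquad E_j=\sum_{a\in B}p_jU_a,\qquad
\overline V_j=V_j/(H_j+E_j),
\]
and let $g_j$ be the dimension of the image of $p_jG$ in $\overline V_j$.
The image of $G$ in $\bigoplus_j\overline V_j$ has a basis of vectors with at
most two nonzero components, so its dimension is at least
$\frac12\sum_jg_j$. It lies in the image of $H$, whose dimension is at most
$\dim H-\sum_j\dim H_j$. Therefore
\begin{equation}\label{eq:half}
\dim H\ge\sum_j\bigl(\dim H_j+\tfrac12g_j\bigr).
\end{equation}

Define $\sigma(0)=0$, $\sigma(1)=\frac12$, $\sigma(2)=\frac32$, and
$\sigma(d)=2$ for $d\ge3$. By condition (ii), the numbers
$\dim p_jU_a$ have sum $\dim U_a\ge3$. So one of them is at least three, or
two of them are nonzero. In both cases
$\dim U_a-1\ge\sum_j\sigma(\dim p_jU_a)$. Together with \eqref{eq:half},
this gives
\[
\omega\ge\sum_j\mu_j,\qquad
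\mu_j=\dim H_j+\tfrac12g_j+\sum_{a\in B}\sigma(\dim p_jU_a).
\]

\emph{The contribution of one block.}
Suppose that $\mu_j<2$ for some $j$. Then $\dim H_j\le1$, so condition (iii)
applies, and every $p_jU_a$ has dimension at most two.

If some $p_jU_a$ is a plane, it contributes $\frac32$ to $\mu_j$, and all
other terms of $\mu_j$ vanish. Thus $H_j=0$, $E_j=p_jU_a$ and $g_j=0$. Hence
$G(R_j,L_j)$ lies in this plane, which is the support of a subspace of $K_j$.
This contradicts Lemma~\ref{lem:local}(i).

Otherwise, let $t$ be the number of indices $a$ with $p_jU_a\ne0$. For each
of them, $p_jU_a=\CC w_a$ with $w_a^2\in K_j$. Put
$L=L_j+\Span\{w_a^2\}\subseteq K_j$. If $q\in\Sym^2(V_j^*)$ annihilates $L$,
then $q$ vanishes on $U_a\otimes U_a$ for every $a\in B$, so $P_a(q)=0$.
By (a),
\[
R_j(q)=P(q)=P_H(q)\in H\cap V_j.
\]
Thus $D(R_j,L)\subseteq H_j$. Lemma~\ref{lem:local}(ii) now gives
$\dim H_j=1$ and $\dim G(R_j,L)\ge3$. Since $G(R_j,L)\subseteq p_jG+E_j$ and
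$\dim(H_j+E_j)\le1+t$, we get $g_j\ge2-t$. Hence
\[
\mu_j\ge1+\tfrac12(2-t)+\tfrac12t=2,
\]
again a contradiction. So $\mu_j\ge2$ for all $j$, and $\omega\ge2k$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of the second bound in Theorem~\ref{thm:general}]
Propositions~\ref{prop:system} and~\ref{prop:count} give
$s_\CC(T)-3m\ge\omega\ge2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=T_0^{\oplus k}$, which is rational by construction. By
Proposition~\ref{prop:single}, Theorem~\ref{thm:general} applies with
$m=18k$. Ranks cannot increase when the field is enlarged, so
\[
r_\FF(T)\ge r_\CC(T)\ge55k,\qquad s_\FF(T)\ge s_\CC(T)\ge56k.
\]
Adding decompositions of the $k$ copies and using \eqref{eq:Lovitz} gives the
reverse inequalities.

For concision, let $\xi\in V^*$ and $\eta\in Z^*$ satisfy
\[
0=T(\xi+\eta)=F(\xi)+\sum_\nu\eta(e_\nu)M_\nu+2\sum_\nu e_\nu M_\nu(\xi).
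\]
The last sum must vanish separately, so $M_\nu(\xi)=0$ for all $\nu$. As
$\supp K=V$, this gives $\xi=0$. Then $\eta=0$, because the $M_\nu$ are
independent. Finally, $\dim(V\oplus Z)=9k+18k=27k$.
\end{proof}

\begin{remark}[Relation to the fixed-source argument]
The affine space $F+VK$ is the symmetric part of the one used in
\cite{Shitov,Lovitz,Li}, and its block structure is also the starting point
of \cite[Section~3]{Li}. Working with the symmetric part alone lets cube
avoidance be applied directly, through Lemma~\ref{lem:local}. The selector
maps and the rigidity of square congruences used in \cite{Li} are not needed.
Theorem~\ref{thm:general} also allows different summands, and quadrics
$M_\nu$ of any rank.
\end{remark}

\section{Conclusion}

Both ranks of Lovitz's tensor are additive on any number of copies. Hence,
over $\QQ$, $\RR$ and $\CC$, third-order symmetric tensors in dimension $d$
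can have Comon rank gap $\lfloor d/27\rfloor$. The real upper bounds of
\cite{LiUpper} are quadratic in $d$, which leaves the following question.

\begin{problem}
Does the largest Comon rank gap of a third-order symmetric tensor in
dimension $d$ grow faster than linearly in $d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CGLM}
P.~Comon, G.~Golub, L.-H. Lim, and B.~Mourrain,
\emph{Symmetric tensors and symmetric tensor rank},
SIAM J. Matrix Anal. Appl., 30 (2008), pp.~1254--1279.

\bibitem{Draisma}
J.~Draisma, \emph{Erratum: A counterexample to Comon's conjecture},
SIAM J. Appl. Algebra Geom., 8 (2024), p.~225.

\bibitem{Friedland}
S.~Friedland, \emph{Remarks on the symmetric rank of symmetric tensors},
SIAM J. Matrix Anal. Appl., 37 (2016), pp.~320--337.

\bibitem{HK}
J.~E. Hopcroft and L.~R. Kerr,
\emph{On minimizing the number of multiplications necessary for matrix
multiplication}, SIAM J. Appl. Math., 20 (1971), pp.~30--36.

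\bibitem{Li}
J.~Li, \emph{The Comon rank gap of a third-order symmetric tensor can exceed
one}, arXiv:2610.01660 (2026).

\bibitem{LiUpper}
J.~Li, \emph{Upper bounds on the Comon rank gap of real symmetric third-order
tensors}, arXiv:2610.14002 (2026).

\bibitem{LiStrassen}
J.~Li, \emph{Upper bounds on the Strassen CP rank gap and symmetric rank gap
of third-order tensors}, arXiv:2611.04502 (2026).

\bibitem{LiHankel}
J.~Li, \emph{Rank additivity and Comon's conjecture for real Hankel tensors},
arXiv:2611.13823 (2026).

\bibitem{Lovitz}
B.~Lovitz, \emph{A $27\times27\times27$ counterexample to Comon's
conjecture}, arXiv:2609.28292 (2026).

\bibitem{LP}
B.~Lovitz and F.~Petrov,
\emph{A generalization of Kruskal's theorem on tensor decomposition},
Forum Math. Sigma, 11 (2023), e27; arXiv:2103.15633.

\bibitem{MZ}
D.~Mirandola and G.~Z\'emor,
\emph{Critical pairs for the product Singleton bound},
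IEEE Trans. Inform. Theory, 61 (2015), pp.~4928--4937; arXiv:1501.06419.

\bibitem{Seigal}
A.~Seigal, \emph{Ranks and symmetric ranks of cubic surfaces},
J. Symbolic Comput., 101 (2020), pp.~304--317.

\bibitem{Shitov}
Y.~Shitov, \emph{A counterexample to Comon's conjecture},
SIAM J. Appl. Algebra Geom., 2 (2018), pp.~428--443.

\bibitem{ShitovII}
Y.~Shitov, \emph{Higher rank substitutions for tensor decompositions II.
Comon's conjecture}, preprint (2024).

\bibitem{ZHQ}
X.~Zhang, Z.-H. Huang, and L.~Qi,
\emph{Comon's conjecture, rank decomposition, and symmetric rank
decomposition of symmetric tensors},
SIAM J. Matrix Anal. Appl., 37 (2016), pp.~1719--1728.

\end{thebibliography}
\end{document}
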